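# Ribbon Operators that Add a Column in Any Position

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partition $\lambda+1^k$ is obtained from $\lambda$ by inserting a column of height $k$. Zabrocki's ribbon operator performs this insertion on the Hall-Littlewood symmetric functions, and its $q$-analog does so on the Macdonald symmetric functions, provided that no column of $\lambda$ is taller than $k$. We remove this hypothesis. For every $m\ge0$ we give an explicit operator $\sum_R t^{maj(R)}S^R_m$ that inserts the new column after the first $m$ columns, up to a product of $2km$ hook factors. This gives Rodrigues formulas with the columns taken in any order. In a class of operators that contains the ribbon operators and the Macdonald operators, we determine all the scalars that can occur in such a formula. Neither the hook factors nor the dependence on $m$ can be avoided. The main tool is a vanishing property of a truncated dual Cauchy sum.

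## 1. Introduction

The Schur functions can be built from the constant $1$ a row at a time with the Bernstein operators $S_n=\sum_{i\ge0}(-1)^ih_{n+i}e_i^\perp$, or a column at a time with $\tilde S_n=\omega S_n\omega$. For the Hall-Littlewood functions $H_\lambda[X;t]=\sum_\mu K_{\mu\lambda}(t)s_\mu$, rows are added by Jing's operators $H^t_n$ [6]. Columns are added by an operator of Zabrocki [13], which is a sum over ribbons.

We draw partitions in the French way. We write $R\models k$ when $R$ is a ribbon (a connected skew diagram with no $2\times2$ square) with $k$ cells. Number its cells starting from the upper left end, and let $maj(R)$ be the sum of those $i$ for which cell $i+1$ is below cell $i$. Zabrocki attaches an operator $S^R$ to each ribbon. He shows that $H^t_{1^k}=\sum_{R\models k}t^{\binom k2-maj(R)}S^R$ satisfies
$$H^t_{1^k}\,H_\lambda[X;t]=H_{\lambda+1^k}[X;t]\qquad\text{if }\ell(\lambda)\le k.\tag1$$
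In [14] he shows that a $q$-analog of this operator does the same for the Macdonald functions.

The condition in (1) is needed, since $H^t_{1^1}=\tilde S_1$ sends $H_{(1,1)}=s_{11}+ts_2$ to $ts_3$. (The relation $H^t_{n+1}H^t_{1^k}=H^t_{1^{k+1}}H^t_n$ of [13, Theorem 1] must therefore also be read on a restricted domain. For $k=0$ and $n=1$ its two sides send $s_1$ to $0$ and $ts_3$. We do not use this relation.)

The column operators of Lapointe and Vinet [9] and of Kirillov and Noumi [8] also require the new column to be the tallest. The row operators of [7] and [1] require the new row to be the longest. The step operators of Nazarov and Sklyanin [11] add one cell in any row, but they contain a parameter that must be tuned to that cell.

Our aim is to insert a column anywhere. For $k\ge1$ and $m\ge0$ let
$$\mathcal C_{k,m}=\{\lambda:\ \lambda_{k+1}\le m\le\lambda_k\}.$$
For $\lambda\in\mathcal C_{k,m}$, the diagram of $\lambda+1^k$ is that of $\lambda$ with a column of height $k$ inserted after the $m^{th}$ column. Every partition lies in $\mathcal C_{k,m}$ for some $m$, and (1) concerns $m=0$.

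We work in the ring $\Lambda$ of symmetric functions over $\mathbb K=\mathbb Q(q,t)$. Square brackets denote plethystic substitution, and $P_\lambda$, $J_\lambda$ and $n(\lambda)$ are as in [10]. We use the basis
$$\tilde H_\lambda=t^{n(\lambda)}J_\lambda\big[X/(1-t^{-1});q,t^{-1}\big].$$
Its value at $q=0$ is $\tilde H^0_\lambda=t^{n(\lambda)}H_\lambda[X;1/t]$. The cell $(i,j)$ in row $i$ and column $j$ has *weight* $q^{j-1}t^{i-1}$, and $B_\lambda$ is the sum of the weights of the cells of $\lambda$.

For $f\in\Lambda$, the Macdonald operator $\Delta_f$ of [2] is given by $\Delta_f\tilde H_\lambda=f[B_\lambda]\tilde H_\lambda$. Let $\Phi=\sum_if_i[B^+]\,g_i[B^-]$ be a symmetric function of two alphabets $B^+$ and $B^-$. For an operator $V$ we set
$$\Phi\star V=\sum_i\Delta_{f_i}\,V\,\Delta_{g_i}.\tag2$$

Now put $v=q^mt^k$ and
$$Z=B^+-B^-,\qquad Y=\frac{1-v-(1-t)(B^+-qB^-)}{1-q}.\tag3$$
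For $\nu$ contained in the rectangle $((2k)^m)$, let $\nu^c=(m-\nu'_{2k},\dots,m-\nu'_1)$. Define
$$D[Y,Z]=\sum_{\nu\subseteq((2k)^m)}(-1)^{|\nu|}\,P_\nu[Y;t^{-1},q]\;P_{\nu^c}[(1+t)Z;q,t^{-1}],\tag4$$
$$\Phi_{k,m}=\frac{(-1)^{km}\,D[Y,Z]\,\sum_{i=0}^k(-v)^{-i}e_i[Z]}{q^{km(m-1)}\,t^{k^2m}\prod_{i=1}^k(1-t^{-i})}.\tag5$$
Let $s_R$ denote multiplication by the ribbon Schur function. Our operators are
$$S^R_m=\Phi_{k,m}\star s_R,\qquad \mathcal H_{k,m}=\sum_{R\models k}t^{maj(R)}S^R_m.\tag6$$
These are finite expressions that depend only on $k$ and $m$. Finally, for $\lambda\in\mathcal C_{k,m}$ set
$$w_{k,m}(\lambda)=\prod_{i=1}^k\prod_{j=1}^m\big(q^{\lambda_i-j}-t^{\lambda'_j-i+1}\big)\big(t^{\lambda'_j-i}-q^{\lambda_i-j+1}\big).\tag7$$
This is the product of the two hook factors of each cell in the rectangle $(m^k)$. It is never zero.

**Theorem 1.** *For all $k\ge1$ and $m\ge0$,*
$$\mathcal H_{k,m}\tilde H_\lambda=\begin{cases}w_{k,m}(\lambda)\,\tilde H_{\lambda+1^k}&\text{if }\lambda\in\mathcal C_{k,m},\\0&\text{if }\lambda_k<m.\end{cases}\tag8$$
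*Consequently, let $k_1,\dots,k_r$ be positive integers in any order. Put $\lambda^{(i)}=1^{k_1}+\dots+1^{k_i}$ and $m_i=\#\{j<i:k_j>k_i\}$. Then*
$$\mathcal H_{k_r,m_r}\cdots\mathcal H_{k_1,m_1}1=\Big(\prod_{i=1}^rw_{k_i,m_i}(\lambda^{(i-1)})\Big)\tilde H_{\lambda^{(r)}}.\tag9$$

For $m=0$ the scalar is $1$, and (8) is the two-parameter form of (1). Up to normalization, $\mathcal H_{k,0}$ therefore agrees with Zabrocki's operator on the $\tilde H_\lambda$ with $\ell(\lambda)\le k$, although the individual summands differ from his. Since $\tilde H_\lambda[X;q,t]=\tilde H_{\lambda'}[X;t,q]$, exchanging $q$ and $t$ gives operators that insert a row in any position.

One would prefer a single operator that works for all $\lambda$ with scalar $1$. It can be defined abstractly on the basis $\tilde H_\lambda$, but it cannot have a formula of the kind used here or in [13, 14].

To make this precise, call a linear operator $V$ *tame* if, for every $d$, there is a $d'$ such that the terms of degree less than $d$ in $(VF)[X+1]$ are determined by the terms of degree less than $d'$ in $F[X+1]$. Tame operators form an algebra. We show in Section 4 that it contains the multiplication and skewing operators, the $\Delta_f$, the $\tilde S_n$, and Zabrocki's $S^R$ together with their $q$-analogs. In particular it contains $\mathcal H_{k,m}$.

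**Theorem 2.** *Suppose that $V\tilde H_\lambda=\theta_\lambda\tilde H_{\lambda+1^k}$ for all $\lambda\in\mathcal C_{k,m}$, where $\theta_\lambda\in\mathbb K$.*

*(a) If $V$ is tame, then $V\tilde H_\lambda=0$ whenever $\lambda_k<m$, and on $\mathcal C_{k,m}$*
$$\theta_\lambda=w_{k,m}(\lambda)\;g\big(q^{\lambda_1},\dots,q^{\lambda_k}t^{k-1};\ t^{\lambda'_1},\dots,q^{m-1}t^{\lambda'_m}\big)$$
*for a polynomial $g$ over $\mathbb K$ that is symmetric in each of its two sets of variables. Every such $g$ arises from a tame operator.*

*(b) Suppose instead that the matrix of $V$ in the Schur basis has entries in $\mathbb Q[q^{\pm1},t^{\pm1}]$. If $\lambda\in\mathcal C_{k,m}$ has $\lambda_1>\dots>\lambda_k>m$ and $\lambda'_1>\dots>\lambda'_m>k$, then each of the $2km$ binomials in (7) divides $\theta_\lambda$.*

Thus the scalar in Theorem 1 is the smallest that a tame operator can have. Applying (a) for every $m$ also shows that the only tame operator sending *every* $\tilde H_\lambda$ to a multiple of $\tilde H_{\lambda+1^k}$ is zero.

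A single operator does exist if infinite sums are allowed. Let $\Pi_m=\sum_{i\ge0}(-v)^{-i}\Delta_{e_i}$ and $\Gamma_m=\sum_{i=0}^m(-q/v)^ie_i[Y]$, with $v$ and $Y$ as in (3).

**Corollary 3.** *Let $\mathcal H_k=\sum_{m\ge0}(\Gamma_m\star\mathcal H_{k,m})\,\Pi_m$. For every partition $\lambda$, only the term $m=\lambda_{k+1}$ is nonzero on $\tilde H_\lambda$, and*
$$\mathcal H_k\tilde H_\lambda=w_{k,m}(\lambda)\prod_{j=1}^m\big(1-q^{j-m}t^{\lambda'_j-k}\big)\prod_{(i,j)\in\lambda}\big(1-q^{j-1-m}t^{i-1-k}\big)\;\tilde H_{\lambda+1^k}\neq0.$$

Because (5) has powers of $q$ in its denominator, we give the Hall-Littlewood functions their own formula. Let $E_j$ be the operator with $E_j\tilde H^0_\lambda=t^{\lambda'_1+\dots+\lambda'_j}\tilde H^0_\lambda$. It is the value at $q=0$ of a Macdonald operator (see Section 5). For $m\ge1$ define $\psi_{ab}\in\mathbb Q(t)$ and $\mathcal H^0_{k,m}$ by
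$$\sum_{a,b=0}^k\psi_{ab}\,\alpha^a\beta^b=\prod_{i=1}^k\frac{(\alpha-t^i)(t^{-k}\beta-t^i)}{(1-t^i)^2(1-t^{-i})},\tag{10}$$
$$\mathcal H^0_{k,m}=\sum_{R\models k}t^{maj(R)}\sum_{a,b=0}^k\psi_{ab}\,E_m^aE_{m+1}^b\,s_R\,E_m^{2k-a-b}.$$

**Theorem 4.** *The operator $\mathcal H^0_{k,m}$ is tame, and if $\lambda_{k+1}\le m$ then*
$$\mathcal H^0_{k,m}\tilde H^0_\lambda=t^{2k(\lambda'_1+\dots+\lambda'_m)}{\lambda'_m-\lambda'_{m+1}\brack k-\lambda'_{m+1}}_{1/t}\tilde H^0_{\lambda+1^k}.\tag{11}$$
*Conversely, let $V$ be tame with $V\tilde H^0_\lambda=\theta_\lambda\tilde H^0_{\lambda+1^k}$ on $\mathcal C_{k,m}$. When the columns after the $m^{th}$ are held fixed, $\theta_\lambda$ is ${\lambda'_m-\lambda'_{m+1}\brack k-\lambda'_{m+1}}_t$ times a polynomial in $t^{\lambda'_1},\dots,t^{\lambda'_m}$.*

The Gaussian binomial in (11) equals $1$ for every $\lambda\in\mathcal C_{k,m}$ with $\lambda_k>\lambda_{k+1}$.

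The idea of deleting unwanted terms of the Pieri rule by diagonal operators is due to Lapointe and Vinet. Up to normalization, $\mathcal H_{k,0}$ is the operator $F_{k,k}$ of [9]. The coordinates we use on the partitions with $\lambda_{k+1}\le m$, and the cancellation property used in Section 4, come from the work of Sergeev and Veselov on super Macdonald polynomials [12]. The new ingredient is Proposition 7. It shows that the factor (4) deletes the additional terms that appear when $m>0$.

**Example 5.** Let $k=m=1$, and write $P_2$ for $P_2[\,\cdot\,;t^{-1},q]$. Then
$$\Phi_{1,1}=\frac1{1-t}\Big(1-\frac{e_1[Z]}{qt}\Big)\Big(P_2[Y]-e_1[Y]\,e_1[(1+t)Z]+e_2[(1+t)Z]\Big).$$
The product $s_1\tilde H_{(2,1)}$ involves three functions $\tilde H_\mu$. The operation $\star$ multiplies each of them by the value of $\Phi_{1,1}$ at $B^+=B_\mu$, $B^-=B_{(2,1)}$.

For $\mu=(2,2)$ we have $Z=qt$, so the first bracket vanishes.

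For $\mu=(2,1,1)$ we have $Z=t^2$ and
$$e_1[Y]=\frac{(t-q)t^2+(1-t)q^2}{1-q},\qquad P_2[Y]=\frac{(t^2-q)t^4+(1-t^2)q^2t^2}{1-q}.$$
The second bracket is $P_2[Y]-(1+t)t^2e_1[Y]+t^5=0$.

For $\mu=(3,1)$ we have $Z=q^2$ and $Y=t^2$, and the Pieri coefficient is $\frac{(t-1)(t^2-q)}{(t-q)(t^2-q^2)}$. Multiplying, we find
$$\mathcal H_{1,1}\tilde H_{(2,1)}=(q-t^2)(t-q^2)\,\tilde H_{(3,1)}.$$

## 2. Lifts and Strips

For an expression $A$ in $q$, $t$ and other variables, $p_n[A]$ is obtained by raising $q$, $t$ and every variable to the $n^{th}$ power. We extend $f\mapsto f[A]$ as an algebra homomorphism, which leaves the coefficients of $f$ untouched. We write $\Omega=\sum_nh_n$, $M=(1-q)(1-t)$ and $\kappa=(1-t)/(1-q)$.

In this section $P_\nu$ means $P_\nu[\,\cdot\,;t^{-1},q]$. We need two facts from [10, VI.7]. The first is the addition formula
$$P_\nu[X+A]=\sum_{\rho\subseteq\nu}P_{\nu/\rho}[A]\,P_\rho[X].\tag{12}$$
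The second follows from the duality for skew functions: for a single variable $z$,
$$P_{\nu/\rho}[\kappa z]=(-1)^{|\nu/\rho|}\,Q_{\nu'/\rho'}[tz;q,t^{-1}].\tag{13}$$
This is a nonzero multiple of $z^{|\nu/\rho|}$ if $\nu/\rho$ is a vertical strip, and it is zero otherwise.

Let $\Lambda^{(m)}$ be the span of the $P_\nu$ with $\ell(\nu)\le m$, with coefficients in any field $\mathbb L\supseteq\mathbb K$. A symmetric polynomial $f(x_1,\dots,x_m)$ is the restriction of exactly one element $f^\uparrow\in\Lambda^{(m)}$, which we call its *lift*.

The dual Cauchy identity [10, VI (5.4)], with the second set of variables inverted, reads
$$\prod_{i=1}^m\prod_{a=1}^{2k}(x_i-\xi_a)=\sum_{\nu\subseteq((2k)^m)}(-1)^{|\nu|}P_\nu(x)\,P_{\nu^c}(\xi;q,t^{-1}).$$
So if $Z=\chi_1+\dots+\chi_k$ is a sum of $k$ monomials, then for any alphabet $Y$
$$D[Y,Z]=f^\uparrow[Y],\qquad\text{where}\quad f=\prod_{i=1}^m\prod_{a=1}^k(x_i-\chi_a)(x_i-t\chi_a).\tag{14}$$

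We will show that $f^\uparrow$ vanishes at certain alphabets that are not sums of $m$ variables. The first step is an interpolation lemma. It needs only $n+1$ points, although the degree in $z$ may be as large as $m$.

**Lemma 6.** *Let $1\le n\le m$ and $g\in\Lambda^{(m)}$, and let $x_1,\dots,x_{m-n},z$ be indeterminates over $\mathbb L$. Suppose that the polynomial $g[x_1+\dots+x_{m-n}+\kappa z]$ vanishes at $n+1$ distinct values $z\in\mathbb L$. Then it is zero.*

*Proof.* For $\ell(\nu)\le m$ put $\sigma_\nu=P_\nu[x_1+\dots+x_{m-n}+\kappa z]$ and $\bar\nu=(\nu_1,\dots,\nu_{m-n})$. By (12) and (13), $\sigma_\nu$ is a sum of nonzero multiples of $z^{|\nu/\rho|}P_\rho(x)$, taken over those $\rho\subseteq\bar\nu$ for which $\nu/\rho$ is a vertical strip.

Hence $\sigma_\nu=0$ unless $\nu=(\bar\nu,1^e)$ for some $0\le e\le n$. In that case the term of $\sigma_\nu$ of lowest degree in $z$ is a nonzero multiple of $z^eP_{\bar\nu}(x)$. These lowest terms are linearly independent. Therefore a linear combination of the $\sigma_\nu$ that is divisible by $z^{n+1}$ is zero.

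Now suppose that the polynomial in the statement is nonzero. It is divisible by a product of $n+1$ factors $z-\zeta$ with $\zeta\in\mathbb L$. So its homogeneous component of highest total degree in $(x,z)$ is divisible by $z^{n+1}$. That component is a linear combination of the $\sigma_\nu$, because each $\sigma_\nu$ is homogeneous. This is a contradiction. $\diamondsuit$

**Proposition 7.** *Let $r_1,\dots,r_m\ge0$ be integers with sum $r$. Let $J\subseteq\{1,\dots,m\}$ be a nonempty set that contains every $j$ with $r_j>0$. For indeterminates $y_1,\dots,y_m,z_1,\dots,z_r$ put*
$$Y=\sum_{j=1}^m\frac{t^{r_j}-q}{1-q}\,y_j+\kappa(z_1+\dots+z_r),\qquad f_J=\prod_{i=1}^m\prod_{j\in J}\prod_{e=0}^{r_j}(x_i-t^ey_j).\tag{15}$$
*Then $(f_Jh)^\uparrow[Y]=0$ for every symmetric polynomial $h(x_1,\dots,x_m)$.*

*Proof.* The assertion is linear in $h$. It is therefore enough to treat $h$ with coefficients in $\mathbb K$, and then it is a polynomial identity in the $y_j$ and $z_i$. Once proved, it holds for any values of these variables and for $h$ with any coefficients.

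We use induction on $r$. If $r=0$, then $Y=y_1+\dots+y_m$ and $(f_Jh)^\uparrow[Y]=(f_Jh)(y_1,\dots,y_m)$. This is zero because $J$ is not empty.

Let $r>0$. By moving factors of $f_J$ into $h$, we may assume that $J=\{j:r_j>0\}$. We then take $h$ with coefficients in $\mathbb K$. Put $n=|J|$, and let $\mathbb L$ be generated over $\mathbb K$ by $z_1,\dots,z_{r-1}$ and the $y_j$ with $j\in J$. Then $f_Jh$ has coefficients in $\mathbb L$, and (12) shows that
$$(f_Jh)^\uparrow[Y]=g\Big[\sum_{j\notin J}y_j+\kappa z_r\Big]\tag{16}$$
for some $g\in\Lambda^{(m)}$ with coefficients in $\mathbb L$.

For $j\in J$ we have
$$(t^{r_j}-q)y_j+(1-t)z_r=\begin{cases}(t^{r_j-1}-q)\,y_j&\text{if }z_r=t^{r_j-1}y_j,\\(t^{r_j-1}-q)\,ty_j&\text{if }z_r=qy_j.\end{cases}$$
Each of these substitutions turns $Y$ into an alphabet of the form (15) with $r_j$ lowered by one. In the second, $y_j$ is also replaced by $ty_j$.

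Keep the same set $J$. The product attached to the new data is $f_J$ without the factors $x_i-t^{r_j}y_j$ in the first case, and without the factors $x_i-y_j$ in the second. In both cases it divides $f_J$, so (16) vanishes by induction.

Thus (16) vanishes at $2n\ge n+1$ distinct values $z_r\in\mathbb L$. By Lemma 6 it is zero. $\diamondsuit$

## 3. Proof of Theorem 1

The function $\tilde H_{1^k}$ does not depend on $q$. It has the classical expansion $\sum_{R\models k}t^{maj(R)}s_R$ (see [13, (13)]), so $\mathcal H_{k,m}=\Phi_{k,m}\star\tilde H_{1^k}$. By the Pieri rule [10, VI (6.24)],
$$\tilde H_{1^k}\tilde H_\lambda=\sum_\mu d_{\mu\lambda}\tilde H_\mu,\qquad\text{and so}\qquad\mathcal H_{k,m}\tilde H_\lambda=\sum_\mu\Phi_{k,m}[B_\mu,B_\lambda]\,d_{\mu\lambda}\tilde H_\mu,\tag{17}$$
where $\mu/\lambda$ runs over the vertical strips with $k$ cells.

We need only one of the coefficients $d_{\mu\lambda}$. The coefficient of $P_{\lambda+1^k}$ in $e_kP_\lambda$ is $1$, and $n(\lambda+1^k)=n(\lambda)+n(1^k)$. The definition of $J_\lambda$ then gives
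$$d_{\lambda+1^k,\lambda}=\frac{c_{1^k}\,c_\lambda}{c_{\lambda+1^k}},\qquad c_\lambda=\prod_{(i,j)\in\lambda}\big(1-q^{\lambda_i-j}t^{i-1-\lambda'_j}\big).\tag{18}$$

For a partition with $\lambda_{k+1}\le m$, introduce the coordinates
$$z_i=q^{\max(\lambda_i,m)}t^{i-1}\quad(1\le i\le k),\qquad y_j=q^{j-1}t^{\lambda'_j}\quad(1\le j\le m).\tag{19}$$
A column $j\le m$ contributes $(q^{j-1}-y_j)/(1-t)$ to $B_\lambda$. The part of row $i\le k$ beyond column $m$ contributes $(q^mt^{i-1}-z_i)/(1-q)$. There are no other cells, so
$$MB_\lambda=1-v-(1-t)\sum_iz_i-(1-q)\sum_jy_j.\tag{20}$$
For $\lambda\in\mathcal C_{k,m}$, extracting a monomial from each factor gives
$$N(z,y):=\prod_{i=1}^k\prod_{j=1}^m(qy_j-z_i)(y_j-tz_i)=(-1)^{km}q^{km^2}t^{k^2m}\,w_{k,m}(\lambda).\tag{21}$$

*Proof (of Theorem 1).* Let $\lambda_{k+1}\le m$, and consider a term $\mu$ of (17). Then $Z=\chi_1+\dots+\chi_k$, where the $\chi_a$ are the weights of the cells of $\mu/\lambda$. Hence
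$$\sum_{i=0}^k(-v)^{-i}e_i[Z]=\prod_{a=1}^k(1-\chi_a/v).\tag{22}$$
The cell $(k+1,m+1)$ has weight $v$ and is not in $\lambda$. If it is in $\mu$, then (22) vanishes. So assume that it is not in $\mu$.

Suppose that $\mu/\lambda$ has $r_j$ cells in column $j$, for $j\le m$. Their weights are $y_j,ty_j,\dots,t^{r_j-1}y_j$. Put $r=\sum_jr_j$. The other $k-r$ cells lie in a set of rows $I\subseteq\{1,\dots,k\}$, and their weights are the $z_i$ with $i\in I$. By (3) we have $(1-q)Y=1-v-MB_\lambda-(1-t)Z$, so (20) gives
$$Y=\sum_{j=1}^m\frac{t^{r_j}-q}{1-q}\,y_j+\kappa\sum_{i\notin I}z_i.\tag{23}$$
The last sum has exactly $r$ terms.

If $r>0$, take $J=\{j:r_j>0\}$. The list $\chi_1,t\chi_1,\dots,\chi_k,t\chi_k$ contains $t^ey_j$ for all $j\in J$ and $0\le e\le r_j$. So $f_J$ divides the polynomial $f$ of (14), and $D[Y,Z]=0$ by Proposition 7.

The only term left has $r=0$, so that $I=\{1,\dots,k\}$. It occurs exactly when $\lambda_k\ge m$, and then $\mu=\lambda+1^k$. This proves the second case of (8).

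Now let $\lambda\in\mathcal C_{k,m}$ and $\mu=\lambda+1^k$. By (23) and (14),
$$Z=\sum_iz_i,\qquad Y=\sum_jy_j,\qquad D[Y,Z]=\prod_{i,j}(y_j-z_i)(y_j-tz_i).\tag{24}$$
To evaluate (18), view $\mu$ as $\lambda$ with a new column in position $m+1$. The new cell $(i,m+1)$ contributes $1-z_i/v$ to $c_\mu$. A cell $(i,j)$ of $(m^k)$ contributes $1-z_i/(qy_j)$ to $c_\lambda$ and $1-z_i/y_j$ to $c_\mu$. Every other cell keeps its arm and leg. Therefore
$$d_{\mu\lambda}=q^{-km}\prod_{i=1}^k\frac{1-t^{-i}}{1-z_i/v}\ \prod_{i,j}\frac{qy_j-z_i}{y_j-z_i}.\tag{25}$$
Combining (5), (22), (24) and (25), we obtain
$$\Phi_{k,m}[B_\mu,B_\lambda]\,d_{\mu\lambda}=(-1)^{km}q^{-km^2}t^{-k^2m}N(z,y).$$
By (21) this is $w_{k,m}(\lambda)$, which proves (8).

Finally, $m_i$ is part number $k_i+1$ of $\lambda^{(i-1)}$. So $\lambda^{(i-1)}\in\mathcal C_{k_i,m_i}$, and (9) follows from (8). $\diamondsuit$

*Proof (of Corollary 3).* The eigenvalue of $\Pi_m$ on $\tilde H_\lambda$ is $\prod_{(i,j)\in\lambda}(1-q^{j-1}t^{i-1}/v)$. It vanishes exactly when $m<\lambda_{k+1}$. The terms with $m>\lambda_k$ vanish by (8).

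For the remaining $m$, (24) shows that $\Gamma_m$ multiplies the right side of (8) by $\prod_{j\le m}(1-q^{j-m}t^{\lambda'_j-k})$. This product is zero exactly when $m\ge1$ and $\lambda'_m=k$, that is, when $m>\lambda_{k+1}$. $\diamondsuit$

## 4. Proof of Theorem 2

For $f\in\Lambda$, let $L_f$ be the linear functional with $L_f(\tilde H_\lambda)=f[B_\lambda]$.

**Lemma 8.** *The coefficients of the terms of degree less than $d$ in $F[X+1]$, viewed as linear functionals of $F$, span the space $\{L_f:\deg f<d\}$. Hence $V$ is tame if and only if for every $f\in\Lambda$ there is an $f^V\in\Lambda$ with $L_fV=L_{f^V}$.*

*Proof.* Let $\nabla\tilde H_\lambda=(-1)^{|\lambda|}q^{n(\lambda')}t^{n(\lambda)}\tilde H_\lambda$. The identity of Garsia, Haiman and Tesler [4] states that
$$\nabla\big(\Omega[-X/M]\,\tilde H_\lambda[X+1]\big)=\sum_\nu s_\nu[X]\,s_\nu[1/M-B_\lambda].$$
Both $\nabla$ and multiplication by $\Omega[-X/M]$ act invertibly modulo terms of degree at least $d$. The functions $s_\nu[1/M-X]$ with $|\nu|<d$ form a basis of the symmetric functions of degree less than $d$. The lemma follows. $\diamondsuit$

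We can now check the examples given in the introduction. Multiplication and skewing operators are tame by definition. The operator $\Delta_g$ is tame because $L_f\Delta_g=L_{fg}$, and here one may take $d'=d+\deg g$.

The operators $\tilde S_n$ and $S^R$ and their $q$-analogs have the form [14]
$$F\longmapsto F\Big[X+\epsilon\sum_iu_i^{-1}\Big]\,\Omega\Big[-X\sum_{i\in I}u_i\Big]\,\phi(u)\,\Big|_{u^0},$$
where $\phi$ is a Laurent polynomial and $\epsilon$ is $1$ or $1-q$. Replacing $X$ by $X+1$ multiplies the middle factor by the polynomial $\prod_{i\in I}(1-u_i)$. Give $X$ degree $1$ and each $u_i$ degree $-1$. Then the shift by $\epsilon\sum_iu_i^{-1}$ preserves degree, and the middle factor has degree $0$. So degrees in $F[X+1]$ drop by a bounded amount, and these operators are tame.

*Proof (of Theorem 2).* (a) Let $B(z,y)$ be the alphabet defined by (20), with the $z_i$ and $y_j$ now indeterminates. For $\lambda\in\mathcal C_{k,m}$, Lemma 8 gives $f^V[B_\lambda]=\theta_\lambda f[B_{\lambda+1^k}]$. Taking $f=1$ shows that $\theta_\lambda$ is the value at (19) of the polynomial $\theta(z,y)=1^V[B(z,y)]$. This polynomial is symmetric in the $z_i$ and in the $y_j$.

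Any integers $\lambda_1\ge\dots\ge\lambda_k\ge m$ and $\lambda'_1\ge\dots\ge\lambda'_m\ge k$ come from a partition in $\mathcal C_{k,m}$. So the corresponding points (19) are Zariski dense, and we obtain the polynomial identity
$$f^V[B(z,y)]=\theta(z,y)\,f[B(z,y)+z_1+\dots+z_k].\tag{26}$$

Fix $i$ and $j$, and compare the two substitutions $(z_i,y_j)=(qx,x)$ and $(z_i,y_j)=(x,tx)$. Both give $(1-t)z_i+(1-q)y_j=(1-qt)x$. They therefore give the same alphabet $B(z,y)$ and the same value $\theta_0$ of $\theta$. Subtracting the two instances of (26) with $f=p_1$ gives $(q-1)x\,\theta_0=0$.

So $\theta$ vanishes on the hyperplanes $z_i=qy_j$ and $y_j=tz_i$. Hence $N(z,y)$ divides $\theta$, and (21) gives the stated form of $\theta_\lambda$.

If $\lambda_k<m$, then $i=\lambda'_m+1$ is at most $k$, and the coordinates (19) satisfy $z_i=qy_m$. By (20) and (26), $L_f(V\tilde H_\lambda)=0$ for every $f$. Lemma 8 then gives $V\tilde H_\lambda=0$.

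Conversely, given $g$, choose a symmetric function $G$ of two alphabets with $G[\sum_iz_i,\sum_jy_j]=g(z;y)$. By (8) and (24), the tame operator $G[Z,Y]\star\mathcal H_{k,m}$ has scalar $w_{k,m}(\lambda)\,g$.

(b) Garsia and Tesler [5] proved that the coefficient of a given Schur function in $\tilde H_\lambda$ has the form $f[B_\lambda]$, where $f$ does not depend on $\lambda$ and has Schur coefficients in $\mathbb Z[q^{\pm1},t^{\pm1}]$. Recall also that the coefficients of $s_{(n)}$ and $s_{(n-1,1)}$ in $\tilde H_\mu$ are $1$ and $B_\mu-1$. In particular $\theta_\lambda$ is a Laurent polynomial.

Fix a cell $(i,j)$ of $(m^k)$. Form $\rho$ from $\lambda$ either by moving the last cell of row $i$ to the top of column $j$, or by moving the top cell of column $j$ to the end of row $i$. The strict inequalities ensure that $\rho$ is a partition in $\mathcal C_{k,m}$.

The difference $\pi=B_\rho-B_\lambda$ is $y_j-z_i/q$ or $z_i-y_j/t$. Up to units these are the two binomials of the cell $(i,j)$ in (7). They are prime to $1-q$, since $\lambda'_j>i$.

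Every $p_n[B_\rho]-p_n[B_\lambda]$ is divisible by $\pi$, so $\tilde H_\rho\equiv\tilde H_\lambda$ modulo $\pi$. Applying $V$ gives $\theta_\rho\tilde H_{\rho+1^k}\equiv\theta_\lambda\tilde H_{\lambda+1^k}$. Comparing the two Schur coefficients above, we find
$$\theta_\rho\equiv\theta_\lambda\qquad\text{and}\qquad\theta_\lambda\,(B_{\rho+1^k}-B_{\lambda+1^k})\equiv0\pmod\pi.$$
The last difference is $y_j-z_i$ or $qz_i-y_j/t$. Each is congruent to a unit times $1-q$. Hence $\pi$ divides $\theta_\lambda$. $\diamondsuit$

## 5. Proof of Theorem 4

The $\tilde H_\lambda$ are regular at $q=0$, and the $\tilde H^0_\lambda$ form a basis over $\mathbb Q(t)$. So an operator has a value at $q=0$ exactly when its matrix in the basis $\tilde H_\lambda$ does.

For $f=e_j[1/(1-q)-(1-t)X]$ we have $f[B_\lambda]=e_j[\sum_{i\ge1}q^{i-1}t^{\lambda'_i}]$. Hence $E_j$ is the value at $q=0$ of $q^{-\binom j2}\Delta_f$. The bound $d'=d+j$ for $\Delta_f$ persists at $q=0$. So $E_j$ is tame, and so is $\mathcal H^0_{k,m}$.

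For computations, the vertex operator form of the Macdonald operators [3] gives the following expression, which the proof does not use:
$$E_jF=F\Big[X+(1-t)\sum_{i=1}^ju_i^{-1}\Big]\,\Omega\Big[-X\sum_{i=1}^ju_i\Big]\prod_{a<b}(1-u_b/u_a)\,\Big|_{u^0}.$$

*Proof (of Theorem 4).* Let $\lambda'_{m+1}\le k$, and let $\mu/\lambda$ be a vertical strip with $k$ cells, of which $r$ lie in the first $m$ columns. Put $r'=r+\mu'_{m+1}-k$.

The other $k-r$ cells lie in distinct rows among the first $\mu'_{m+1}$, so $r'\ge0$. Counting the cells in the first $m+1$ columns gives $r+\mu'_{m+1}-\lambda'_{m+1}\le k$, so $r'\le k$.

By (10), the coefficient of $\tilde H^0_\mu$ in $\mathcal H^0_{k,m}\tilde H^0_\lambda$ is
$$t^{2k(\lambda'_1+\dots+\lambda'_m)}\prod_{i=1}^k\frac{(t^r-t^i)(t^{r'}-t^i)}{(1-t^i)^2(1-t^{-i})}\cdot d_{\mu\lambda}\big|_{q=0}.$$
This vanishes unless $r=r'=0$, which means that $\lambda_k\ge m$ and $\mu=\lambda+1^k$.

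At $q=0$ we have $c_\lambda=\prod_j\prod_{i=1}^{\lambda'_j-\lambda'_{j+1}}(1-t^{-i})$. So for $\lambda_k\ge m$, (18) becomes $\prod_{i\le k}(1-t^{-i})$ times the Gaussian binomial in (11). For $\lambda_k<m$ that binomial is zero. This proves (11).

For the converse, recall from Lemma 8 that each coefficient of $\tilde H_\lambda[X+1]$ has the form $f[B_\lambda]$. Here $B_\lambda=\sum_jq^{j-1}(1-t^{\lambda'_j})/(1-t)$. Expanding in $q$ and taking the constant term shows that each coefficient of $\tilde H^0_\lambda[X+1]$ is a polynomial in finitely many of the $t^{\lambda'_j}$.

Fix the columns after the $m^{th}$, with $b=\lambda'_{m+1}\le k$, and put $\eta_j=t^{\lambda'_j}$ for $j\le m$. Let $\phi$ be a polynomial in finitely many variables. The operator $\phi(E_1,E_2,\dots)V$ is tame, so the left side of (27) below is a polynomial in $\eta$. Since $\tilde H^0_\mu[1]=1$, taking $\phi=1$ shows that $\theta_\lambda=\theta(\eta)$ for a polynomial $\theta$. For $\lambda\in\mathcal C_{k,m}$ we then have
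$$\big(\phi(E_1,E_2,\dots)V\tilde H^0_\lambda\big)[1]=\theta(\eta)\,\phi(t^{\gamma_1},t^{\gamma_1+\gamma_2},\dots),\tag{27}$$
where $\gamma=(\lambda'_1,\dots,\lambda'_m,k,\lambda'_{m+1},\dots)$.

Both sides of (27) are polynomials in $\eta$, so it remains true when $b\le\lambda'_m<k$. In that case $\gamma$ is not a partition. We may therefore choose $\phi$ to vanish at the eigenvalues of the finitely many $\tilde H^0_\mu$ that occur in $V\tilde H^0_\lambda$, but not at the point on the right of (27). It follows that $\theta(\eta)=0$.

Since $\lambda'_1\ge\dots\ge\lambda'_{m-1}\ge\lambda'_m$ are otherwise arbitrary, $\theta$ is divisible by $\prod_{i=b}^{k-1}(\eta_m-t^i)$. This product is a nonzero constant times ${\lambda'_m-b\brack k-b}_t$. $\diamondsuit$
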